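\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{\Large\bf Generalised CP and Arbitrary Finite Family Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the lepton mixing patterns of the semi-direct approach for all finite family symmetries, with no bound on the order of the group. The family and generalised CP symmetries are broken to an abelian group which distinguishes the three charged leptons, and to $Z_2\times CP$ for Majorana neutrinos. The patterns whose fixed column has no zero entry form four infinite series, already realised by $\Delta(6n^2)$, and exactly 48 sporadic cases. Only one series is compatible with the present $3\sigma$ ranges of the mixing angles. Consequently every viable finite group predicts $|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|$, two sum rules for the Majorana phases, and $\sin^2\theta_{12}\geq1-2/(3\cos^2\theta_{13})\simeq0.318$. This bound lies above the $2\sigma$ range of a recent global fit which includes JUNO.
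\end{abstract}

\section{Introduction}

The JUNO experiment has turned the solar mixing angle into a precision observable. The global fit of Ref.~\cite{fit} finds $\sin^2\theta_{12}=0.3047^{+0.0057}_{-0.0054}$ for normal ordering. The Dirac phase remains poorly known and the Majorana phases are unconstrained. It is therefore timely to ask which symmetry explanations of lepton mixing survive, and what they predict for the phases.

A predictive possibility is to combine a finite family symmetry with generalised CP~\cite{FHZ,HLS}. In the semi-direct approach the neutrino sector preserves $Z_2\times CP$. One column of the PMNS matrix is then fixed, and all angles and phases depend on one real parameter. Ding and King~\cite{DK} worked this out for $\Delta(96)$ and obtained 26 cases. Later studies treated the series $\Delta(3n^2)$, $\Delta(6n^2)$ and $D^{(1)}_{9n,3n}$~\cite{HMM,DKN,LYD}, and the groups $A_5$~\cite{A5} and $\Sigma(36\times3)$~\cite{Rong}. The widest analysis we know of is the computer scan of Yao and Ding~\cite{YD}. It covers the groups of order below 2000 which have a class-inverting automorphism, and all its viable patterns are obtained from $\Delta(6n^2)$, $D^{(1)}_{9n,3n}$, $A_5$ or $\Sigma(168)$. Fixed columns without CP have been studied by scans and for particular classes of groups~\cite{LL,columns}.

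The comparisons with JUNO in Refs.~\cite{DLLP,DGKP} rest on such lists of groups, so they leave open whether some other group does better. For the direct approach, where a Klein group fixes all of $|U|$, this question was settled by the classification of Fonseca and Grimus~\cite{FG}. We are not aware of a corresponding result for the semi-direct approach.

In this paper we provide it, and prove two statements.
\begin{itemize}
\item For any finite group and any CP transformation consistent with its action on the lepton doublets, a semi-direct pattern with no zero in its fixed column is either in one of the four series of Eqs.~\eqref{eq:I}--\eqref{eq:IV}, or is one of the 48 inequivalent patterns of Table~\ref{tab:main}. All of these occur.
\item Within the present $3\sigma$ ranges only the third series survives. The sum rules \eqref{eq:sum} and \eqref{eq:maj} and the bound \eqref{eq:bound} therefore hold for every viable finite group.
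\end{itemize}
The four series are known~\cite{HMM,DKN}, and we do not claim as new the individual patterns of groups covered by Refs.~\cite{A5,Rong,YD}. What is new is the proof of completeness, the exact list, and the conclusions which hold for all groups. The list includes 20 patterns of $\Sigma(360\times3)$, a group which lies outside the scan of Ref.~\cite{YD} and whose mixing patterns without CP were studied in Ref.~\cite{HMV}.

The paper is organised as follows. Section~\ref{sec:2} reduces the problem to monomial groups and four exceptional groups. Section~\ref{sec:3} determines the remnant symmetries of the latter. Section~\ref{sec:4} derives the mixing patterns and compares them with the data, and section~\ref{sec:5} concludes. The group theory is collected in Appendix~\ref{app}.

\section{Generalised CP with a finite family symmetry}
\label{sec:2}

Let the lepton doublets transform in a three-dimensional unitary representation $\rho$ of a finite group $G_f$. A generalised CP transformation $L\to XL^*$ must obey the consistency condition~\cite{FHZ,HLS}
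\begin{equation}
X\rho^*(g)X^{-1}=\rho(g'),\qquad g,g'\in G_f\,.
\end{equation}
We impose this on $\rho$ only. Requiring a class-inverting automorphism~\cite{Chen} can only shorten our list.

If $K$ denotes complex conjugation, the condition says that the antiunitary operator $\cX=XK$ normalises $\rho(G_f)$. Overall phases do not affect the mixing, so all groups of operators will be taken modulo phases. Then $\rho(G_f)$ becomes a finite subgroup $\Gamma$ of $PU(3)$. We shall see in section~\ref{sec:mix} that the remnant CP transformation obeys $\cX^2=1$, and that only irreducible $\Gamma$ matter. The object to classify is thus the finite group $\widehat\Gamma=\Gamma\cup\Gamma\cX$.

We call a set of three mutually orthogonal complex lines a \emph{frame}. A group is \emph{monomial} if it permutes the lines of some frame. With $\omega=e^{2\pi i/3}$, let
\begin{equation}
E=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad Z=\diag(1,\omega,\omega^2),\qquad H=\langle E,Z\rangle\cong Z_3\times Z_3\,.
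\end{equation}
Blichfeldt's theorem~\cite{Blich} states that a finite irreducible subgroup of $PU(3)$ is either monomial or conjugate to one of six groups. Three are the simple groups $A_5$, $\Sigma(168)\cong PSL(2,7)$ and $\Sigma(360)\cong A_6$. The other three are the solvable groups $\Sigma(36)\subset\Sigma(72)\subset\Sigma(216)$, whose largest normal 3-subgroup is $H$. We now add CP to each possibility.
\begin{itemize}
\item \emph{$\Gamma$ has exactly one invariant frame.} Then $\cX$ preserves that frame, and $\widehat\Gamma$ is monomial.

\item \emph{$\Gamma$ has at least two invariant frames.} Let $A$ and $A'$ be the normal subgroups which act diagonally in two of them. The quotients $\Gamma/A$ and $\Gamma/A'$ are $Z_3$ or $S_3$. Both $A$ and $A'$ are nontrivial, because irreducibility requires $|\Gamma|\geq9$. A nontrivial diagonal subgroup which is invariant under cyclic permutations distinguishes all three lines, so it determines its frame. Hence $A\cap A'=1$. Each of $A,A'$ therefore embeds as an abelian normal subgroup in $Z_3$ or $S_3$, and has order three. In a suitable basis $A=\langle Z\rangle$ and $A'=\langle E\rangle$. Thus $H$ has index at most two in $\Gamma$. It is the unique Sylow 3-subgroup, and $\cX$ normalises it.

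\item \emph{$\Gamma=\Sigma(36),\Sigma(72)$ or $\Sigma(216)$.} Again $H$ is characteristic in $\Gamma$, and $\cX$ normalises it.

\item \emph{$\Gamma$ is one of the three simple groups.} It has no nontrivial one-dimensional character, so Schur's lemma shows that its centraliser in $PU(3)$ is trivial. Its normaliser in $PU(3)$ is therefore finite, and equals $\Gamma$ by Blichfeldt's list. The product of two consistent CP transformations lies in this normaliser. Hence $\widehat\Gamma$ is uniquely determined by $\Gamma$.
\end{itemize}
We conclude that $\widehat\Gamma$ is either monomial or contained in one of four groups. These are the CP extensions $M_{60}$, $M_{168}$, $M_{360}$ of the simple groups, and the group $M_{216}$ of all unitary and antiunitary operators which normalise $H$. The order of $M_n$ is $2n$.

\section{Model independent analysis of the remnant symmetries}
\label{sec:3}

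\subsection{The four exceptional groups}

Every element of order two in $PU(3)$ has the form $S_v=2vv^\dagger-1$ with $v$ a unit vector. We call any nonzero multiple $r$ of $v$ a \emph{root}, and also write $S_r$ for $S_v$. Roots are counted up to multiples. Let $e_1,e_2,e_3$ be the coordinate vectors and
\begin{equation}
\kappa=\tfrac12(1+\sqrt5),\qquad\kappa'=\tfrac12(1-\sqrt5),\qquad a=\omega\kappa,\qquad b=\omega^2\kappa'\,.
\end{equation}
\begin{itemize}
\item $M_{60}=A_5\times\langle K\rangle$, where $A_5$ is the real icosahedral group. Its 15 roots arise from $(2,0,0)$ and $(1,\kappa,\kappa')$ by cyclic permutations and sign changes.

\item $M_{168}$ and $M_{360}$ are generated by the signed permutation matrices and $X_+K$, where
\begin{equation}
X_\pm=1\oplus\frac{\lb}{2}\begin{pmatrix}1&\pm1\\\pm1&-1\end{pmatrix},\qquad
\lambda=\begin{cases}\frac12(-1+i\sqrt7)&\text{for }M_{168},\\[2pt]\frac12(-\sqrt5-i\sqrt3)&\text{for }M_{360}.\end{cases}
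\end{equation}
The 21 roots of $M_{168}$ arise from $(2,0,0)$, $(0,\lb,\lb)$ and $(\lambda,1,1)$ by all permutations and sign changes. For $M_{360}$ one adds the 24 roots arising from $(1,a,b)$, giving 45. This is verified in Appendix~\ref{app}. The roots are those of the complex reflection groups $G_{24}$ and $G_{27}$~\cite{LT}, and the antiunitary symmetries of $\Sigma(360)$ are known in geometry~\cite{Crass}.

\item $M_{216}$ is the extended Clifford group in dimension three. It is isomorphic to the group of affine maps of the plane $\mathbb{F}_3^2$, with $H$ the translations and the unitary elements those of determinant one~\cite{Appleby}. Its nine roots are the cyclic permutations of $(0,1,-\omega^k)$. They correspond to the nine points of the plane, $S_r$ being the inversion about the point. The group contains $K$, $D=\diag(\omega,1,1)$ and the matrix $W$ with entries $\omega^{jk}/(i\sqrt3)$, $j,k=0,1,2$.
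\end{itemize}
The corresponding family symmetries in $SU(3)$ are $A_5$, $\Sigma(168)$, $\Sigma(360\times3)$ and $\Sigma(216\times3)$.

\subsection{Lepton mixing from the remnant symmetries}
\label{sec:mix}

The charged leptons preserve an abelian group $G_l$ under which the three generations carry different characters. Its eigenvectors $f_\alpha$ span a frame, and form the columns of the unitary matrix $F$ which diagonalises $m_l^\dagger m_l$. The Majorana neutrino mass matrix obeys
\begin{equation}
S_v^Tm_\nu S_v=m_\nu,\qquad X^Tm_\nu X=m_\nu^*\,.
\end{equation}
Since the neutrino masses are distinct, $U_\nu^\dagger S_vU_\nu$ and $U_\nu^\dagger XU_\nu^*$ are diagonal with entries $\pm1$. (For a massless neutrino this is a choice of its unphysical phase.) Thus $\cX^2=1$, and phases can be chosen so that $\cX v=v$. Complete $v$ to a unitary matrix $\Sigma=(v,r_2,r_3)$ whose columns are fixed by $\cX$, so that $X=\Sigma\Sigma^T$. Up to permutations of rows and columns, the PMNS matrix is~\cite{FHZ,YD}
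\begin{equation}
\label{eq:master}
U=F^\dagger\Sigma R(\theta)Q,\qquad R(\theta)=1\oplus\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
The diagonal matrix $Q$ has entries $\pm1,\pm i$ and will be omitted.

A \emph{pattern} is such a one-parameter family, taken up to row phases, permutations and complex conjugation. Equivalently, it is a frame, a root and a \emph{CP choice} $\{\cX,S_v\cX\}$, taken up to a common unitary or antiunitary transformation.

Write $v_\alpha=f_\alpha^\dagger v$ and $p_\alpha=|v_\alpha|^2$ for the fixed column. It has a zero exactly when $S_v$ fixes a line of the frame. This happens whenever $S_v$ permutes the frame. It also happens whenever $\langle G_l,S_v\rangle$ is reducible, since an invariant line must belong to the frame. No element of the measured PMNS matrix vanishes, so we assume $p_\alpha\neq0$ from now on.

Under this assumption the identity is the only unitary element fixing the line of $v$ and each line of the frame. There is also exactly one antiunitary operator which fixes $v$ and each line of the frame, and we call it $K_F$. It is complex conjugation in the charged lepton basis in which all $v_\alpha$ are positive. The number
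\begin{equation}
\label{eq:d}
d=\det(\cX K_F)=\frac{\det X}{(\det F)^2}\prod_\alpha\frac{v_\alpha^*}{v_\alpha}
\end{equation}
is an invariant of the pattern, up to complex conjugation. We shall also use $Y_\alpha=U_{\alpha2}^2+U_{\alpha3}^2$, which is independent of $\theta$. The triangle inequality gives
\begin{equation}
\label{eq:min}
|U_{\alpha j}|^2\geq\tfrac12\left(1-p_\alpha-|Y_\alpha|\right),\qquad j=2,3\,.
\end{equation}

\subsection{Charged lepton sector}

\subsubsection{$M_{60}$, $M_{168}$ and $M_{360}$}

Up to conjugation in $M_n$ there is one possible $G_l$ of each isomorphism type, as shown in Appendix~\ref{app}. The frames are the following.
\begin{itemize}
\item $G_l=K_4$, in all three groups: $F_2=(e_1,e_2,e_3)$.
\item $G_l=\langle E\rangle$, in all three groups: $F_3$, with columns $(1,\omega^k,\omega^{2k})^T/\sqrt3$.
\item $G_l=\langle J\rangle$ with $J=R(-\pi/2)$, in $M_{168}$ and $M_{360}$: $F_4$, with columns $e_1$ and $(e_2\pm ie_3)/\sqrt2$.
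\item $G_l=\langle S_{e_1}S_{(\kappa,\kappa',1)}\rangle\cong Z_5$, in $M_{60}$: $F_5$, with columns $n$ and $(e_1\pm im)/\sqrt2$. Here $n\propto(0,1,-\kappa')$ and $m\propto(0,\kappa',1)$ are real unit vectors. Since $Z$ maps the roots of $M_{60}$ to roots of $M_{360}$, the $Z_5$ frame of $M_{360}$ is $ZF_5$.
\item $G_l=\langle T\rangle\cong Z_7$, in $M_{168}$: the eigenframe $F_7$ of
\begin{equation}
T=ES_{(\lambda,1,-1)}=\frac12\begin{pmatrix}\lb&-1&-1\\-\lb&-1&-1\\0&\lambda&-\lambda\end{pmatrix}.
\end{equation}
As $\det T=1$ and $\mathrm{Tr}\,T=\lb$, the eigenvalues are $\zeta^{-k}$ with $\zeta=e^{2\pi i/7}$ and $k=1,2,4$.
\end{itemize}
Table~\ref{tab:frames} gives the order of the normaliser $N$ of $G_l$ in $M_{168}$ and $M_{360}$, and the number $z$ of unitary involutions in $N$. These involutions permute the frame, so their roots give columns with a zero.

\begin{table}[h]
\centering
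\begin{tabular}{|c|cccc|cccc|}\hline\hline
&\multicolumn{4}{c|}{$M_{168}$}&\multicolumn{4}{c|}{$M_{360}$}\\
$G_l$&$K_4$&$Z_3$&$Z_4$&$Z_7$&$K_4$&$Z_3$&$Z_4$&$Z_5$\\\hline
number of subgroups&14&28&21&8&30&40&45&36\\
$|N|$&24&12&16&42&24&18&16&20\\
$z$&9&3&5&0&9&9&5&5\\\hline\hline
\end{tabular}
\caption{\label{tab:frames}The remnant charged lepton symmetries in $M_{168}$ and $M_{360}$.}
\end{table}

\subsubsection{$M_{216}$}
\label{sec:hessl}

If $G_l$ contains a nontrivial translation, its frame is the eigenframe of that translation. Every $S_r$ inverts the translation and so permutes the frame, which gives a zero. Otherwise $G_l$ is isomorphic to an abelian subgroup of $SL(2,3)$, and is cyclic. Elements of order two have a repeated eigenvalue. So do elements of order three with a fixed point in $\mathbb{F}_3^2$, since they are conjugate to $D^{\pm1}$. Three conjugacy classes of subgroups remain.
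\begin{itemize}
\item \emph{Order four.} The frame $F_4'$ has columns proportional to $(1,-1,0)$ and $(1,1,1\pm\sqrt3)$, and is a cyclic permutation of the eigenframe of $W$. The fixed point of $G_l$ gives a zero. The normaliser contains a linear map of order eight, and is transitive on the other eight roots.
\item \emph{Order six.} The frame $F_6$ has columns $(1,\mp1,0)^T/\sqrt2$ and $e_3$. The three involutions which commute with $\diag(1,1,\omega)\in G_l$ give zeros. The normaliser is the triangular subgroup of $GL(2,3)$, and is transitive on the other six roots.
\item \emph{Order three without fixed points}, represented by $(x,y)\mapsto(x+y,y+1)$. The frame $F_9$ diagonalises $\diag(1,\omega,1)E$ and has columns $(1,\xi,\xi^*)^T/\sqrt3$ with $\xi^3=\omega$. The normaliser contains $G_l$ and the translation by $(1,0)$, so it is transitive on all nine roots.
\end{itemize}
In each case the root $(0,1,-1)$ gives no zero, so it is the only root we need.

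\subsection{Neutrino sector}

\subsubsection{$M_{60}$}

The stabiliser of a root is $K_4\times\langle K\rangle$. There are two CP choices, $X=1$ and $X=-S_{v'}$, where $v'$ is a root orthogonal to $v$.

\subsubsection{$M_{168}$ and $M_{360}$}
\label{sec:dih}

The stabiliser of the root $e_1$ has order $336/21=720/45=16$. Its unitary elements are $1\oplus O$, with $O$ a symmetry of the square. Its antiunitary elements are $(1\oplus\lb O/\sqrt2)K$, with $O$ one of the other eight symmetries of the regular octagon. Since $|\lambda|^2=2$, this is the dihedral group of order 16, and its central involution is $S_{e_1}$. Three facts follow.
\begin{enumerate}
\item[(a)] There are two CP choices, $X_+$ and $X_-$, and $(X_+K)(X_-K)=J$.
\item[(b)] Every unitary involution of the stabiliser other than $S_{e_1}$ exchanges the two choices.
\item[(c)] An antiunitary involution of the stabiliser commutes with none of its unitary elements except $1$ and $S_{e_1}$.
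\end{enumerate}
Writing $\lb=\sqrt2\,e^{2i\eta}$, we have $X_\pm=\Sigma_\pm\Sigma_\pm^T$ with
\begin{equation}
\Sigma_\pm=1\oplus e^{i\eta}\begin{pmatrix}\cos\frac\pi8&\mp i\sin\frac\pi8\\[2pt]\pm\sin\frac\pi8&i\cos\frac\pi8\end{pmatrix}.
\end{equation}
For a general root $r$ the same facts hold with $\Sigma=g_r\Sigma_\pm$, where $g_r\in\Gamma$ maps $e_1$ to $v=r/2$. This element is explicit. If $r_j=1$, and $r'$ is $r$ with that entry negated, then $-S_{r'}e_j=r/2$. Also $S_{(\lambda,1,1)}e_1=(0,\lb,\lb)^T/2$. Composing with permutations gives every $g_r$ we need, with $\det g_r=\pm1$. Hence
\begin{equation}
\label{eq:eps}
\det X=-\epsilon,\qquad\epsilon=\lb/\lambda=\lb^2/2\,.
\end{equation}

\subsubsection{$M_{216}$}

The stabiliser of $v=(0,1,-1)^T/\sqrt2$ is $GL(2,3)$. It has twelve involutions of determinant $-1$, and hence six CP choices. They are
\begin{equation}
\label{eq:hessX}
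X=D^k,\qquad X=D^kWD^k,\qquad k=0,1,2\,,
\end{equation}
since these matrices are symmetric, fix $v$, and are distinct modulo $S_v=W^2$.

\section{Lepton mixing predictions}
\label{sec:4}

\subsection{Monomial groups}

Let $\widehat\Gamma$ permute the coordinate axes. Since $\langle G_l,S_v\rangle$ is irreducible, it permutes them transitively. Therefore either $G_l$ contains a cyclic permutation, or $G_l$ and $S_v$ induce two different transpositions.

In the first case we rephase the axes so that $E\in G_l$, and then $F=F_3$. Any element of $\widehat\Gamma$ has the form $\Delta P$ or $\Delta PK$, with $\Delta$ diagonal and $P$ a permutation. Conjugating $E$ by it shows that $\Delta E^{\pm1}\Delta^{-1}E^{\mp1}\in\Gamma$. This diagonal matrix has determinant one and finite order. Hence \emph{the ratios of the entries of $\Delta$ are roots of unity}, and all angles $\varphi,\chi,\chi'$ below are rational multiples of $\pi$. We label the rows of $U$ by $k=0,1,2$.

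\begin{description}
\item[(I)] $S_v$ and $X$ are both diagonal.

We may take $v=e_1$ and $X=\diag(1,e^{2i\chi},e^{2i\chi'})$. Row $k$ of $U$ is
\begin{equation}
\label{eq:I}
\tfrac1{\sqrt3}\left(1,\ \omega^{-k}e^{i\chi},\ \omega^{k}e^{i\chi'}\right)R(\theta)\,.
\end{equation}

\item[(II)] $S_v$ is diagonal and $X$ is not.

Again $v=e_1$. As $X$ is symmetric, $X=1\oplus e^{2i\chi}\sigma_x$, with $\sigma_x$ the Pauli matrix. Row $k$ is
\begin{equation}
\tfrac1{\sqrt3}\left(1,\ \sqrt2\,e^{i\chi}\cos\tfrac{2\pi k}3,\ \sqrt2\,e^{i\chi}\sin\tfrac{2\pi k}3\right)R(\theta)\,.
\end{equation}

\item[(III)] $S_v$ induces a transposition.

We may take $v=(0,e^{i\varphi},e^{-i\varphi})^T/\sqrt2$. Since $\cX$ commutes with $S_v$, it fixes the first axis, and hence also the line of $v'=(0,ie^{i\varphi},-ie^{-i\varphi})^T/\sqrt2$. The lower block $vv^T+u\,v'v'^T$ of $X$ is monomial only for $u=\pm1$. Using $\cX\to S_v\cX$ we set $u=1$. Then $\Sigma=(v,e^{i\chi}e_1,v')$, and row $k$ is
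\begin{equation}
\label{eq:III}
\tfrac1{\sqrt3}\left(\sqrt2\cos\varphi_k,\ e^{i\chi},\ -\sqrt2\sin\varphi_k\right)R(\theta),\qquad\varphi_k=\varphi-\tfrac{2\pi k}3\,.
\end{equation}

\item[(IV)] $G_l$ and $S_v$ induce different transpositions.

After rephasing, $G_l$ contains $t=c\,\sigma_x\oplus1$ with $c$ a root of unity, $F=F_6$, and $v=(0,1,-1)^T/\sqrt2$. A further rephasing by roots of unity would turn $tS_v$ into a multiple of $E^{\pm1}$, so the phases are again rational. The argument of case III then determines $\Sigma$, and
\begin{equation}
\label{eq:IV}
U=\frac12\begin{pmatrix}1&-\sqrt2\,e^{i\chi}&1\\1&\sqrt2\,e^{i\chi}&1\\\sqrt2&0&-\sqrt2\end{pmatrix}R(\theta)\,.
\end{equation}
\end{description}
Conversely, all rational angles occur. Indeed any finite set of monomial matrices whose nonzero entries are roots of unity lies, up to phases, in some $\Delta(6n^2)$, and $K$ normalises that group. The 26 cases of Ref.~\cite{DK} are members of these four series.

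\subsection{$M_{60}$}

For $F_2$ the three coordinate roots give zeros, and the other twelve form one orbit of the normaliser. For $F_5$ five roots give zeros, and the rest form the $Z_5$ orbits of $e_2$ and $e_3$.

For $F_3$ there are five $Z_3$ orbits. The orbit of $(-1,\kappa,\kappa')$ gives a zero. The orbits of $(2,0,0)$ and $(1,\kappa,\kappa')$ are each a frame, preserved by $E$, $S_v$ and both CP choices, so they belong to the monomial case. The orbits of $(1,\kappa,-\kappa')$ and $(1,-\kappa,\kappa')$ remain.

We obtain the first five rows of Table~\ref{tab:main}. In each row $(\det F)^2$ and $\prod_\alpha v_\alpha$ are real, while the two CP choices have $\det X=1$ and $\det X=-1$. One choice has $d=1$ and the other $d=-1$, so they are inequivalent. This gives ten patterns.

\begin{table}[t]
\centering
\scriptsize
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline\hline
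group&$F$&root&orbit&fixed column $(p_\alpha)$&decimal values&$d$&patterns\\\hline
$M_{60}$&$F_2$&$(1,\kappa,\kappa')$&12&$\frac14(1,\kappa^2,\kappa'^2)$&.2500, .6545, .0955&$\pm1$&2\\
&$F_3$&$(1,\kappa,-\kappa')$&3&$\frac16(2\kappa^2,\kappa'^2,\kappa'^2)$&.8727, .0637, .0637&$\pm1$&2\\
&$F_3$&$(1,-\kappa,\kappa')$&3&$\frac16(2\kappa'^2,\kappa^2,\kappa^2)$&.1273, .4363, .4363&$\pm1$&2\\
&$F_5$&$(0,2,0)$&5&$\frac12(2q,q',q')$&.7236, .1382, .1382&$\pm1$&2\\
&$F_5$&$(0,0,2)$&5&$\frac12(2q',q,q)$&.2764, .3618, .3618&$\pm1$&2\\\hline
$M_{168}$&$F_2$&$(\lambda,1,1)$&12&$\frac14(2,1,1)$&&$-\epsilon^2$&1\\
&$F_3$&$(2,0,0)$&6&$\frac13(1,1,1)$&&$\epsilon$&1\\
&$F_3$&$(0,\lb,\lb)$&6&$\frac16(4,1,1)$&&$\epsilon^{-2}$&1\\
&$F_3$&$(\lambda,1,-1)$&6&$\frac1{12}(2,\,5\pm\sqrt{21})$&.1667, .7985, .0348&&2\\
&$F_4$&$(\lambda,1,1)$&8&$\frac14(2,1,1)$&&$\epsilon^2$&1\\
&$F_4$&$(1,\lambda,1)$&8&$\frac18(2,\,3\pm\sqrt7)$&.2500, .7057, .0443&&2\\
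&$F_7$&$(2,0,0)$&21&Eq.~\eqref{eq:hept}&.1315, .6640, .2045&&2\\\hline
$M_{360}$&$F_2$&$(\lambda,1,1)$&12&$\frac14(2,1,1)$&&$-\epsilon^2$&1\\
&$F_2$&$(1,a,b)$&$24^*$&$\frac14(1,\kappa^2,\kappa'^2)$&.2500, .6545, .0955&$-\epsilon$&2\\
&$F_3$&$(2,0,0)$&9&$\frac13(1,1,1)$&&$\epsilon$&1\\
&$F_3$&$(0,\lb,\lb)$&9&$\frac16(4,1,1)$&&$\epsilon^{-2}$&1\\
&$F_3$&$(-\lambda,1,1)$&9&$\frac16(2\kappa^2,\kappa'^2,\kappa'^2)$&.8727, .0637, .0637&$\epsilon$&1\\
&$F_3$&$(\lambda,1,1)$&9&$\frac16(2\kappa'^2,\kappa^2,\kappa^2)$&.1273, .4363, .4363&$\epsilon$&1\\
&$F_4$&$(\lambda,1,1)$&8&$\frac14(2,1,1)$&&$\epsilon^2$&1\\
&$F_4$&$(1,\lambda,1)$&$16^*$&$\frac18(2,\,3\pm\sqrt3)$&.2500, .5915, .1585&$-1$&2\\
&$F_4$&$(a,b,1)$&8&$\frac18(2\kappa^2,\,1+\kappa'^2\pm\sqrt3\kappa')$&.6545, .0389, .3066&&2\\
&$F_4$&$(b,a,1)$&8&$\frac18(2\kappa'^2,\,1+\kappa^2\pm\sqrt3\kappa)$&.0955, .8026, .1019&&2\\
&$ZF_5$&$(0,2,0)$&10&$\frac12(2q,q',q')$&.7236, .1382, .1382&$\epsilon$&1\\
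&$ZF_5$&$(0,0,2)$&10&$\frac12(2q',q,q)$&.2764, .3618, .3618&$\epsilon$&1\\
&$ZF_5$&$(\lb,\lb,0)$&10&$\frac14(2q,\,1+q'\pm\sqrt{3q'})$&.3618, .5467, .0915&&2\\
&$ZF_5$&$(\lb,0,\lb)$&10&$\frac14(2q',\,1+q\pm\sqrt{3q})$&.1382, .7992, .0626&&2\\\hline
$M_{216}$&$F_4'$&$(0,1,-1)$&8&$\frac18(2,\,3\pm\sqrt3)$&.2500, .5915, .1585&$1,\omega,1,\omega^2$&4\\
&$F_6$&$(0,1,-1)$&6&$\frac14(1,1,2)$&&$1,\omega^2$&2\\
&$F_9$&$(0,1,-1)$&9&$\frac23\sin^2\frac{2\pi k}9$, $k=1,4,7$&.2755, .0780, .6466&&2\\\hline\hline
\end{tabular}
\caption{\label{tab:main}The $10+10+20+8=48$ sporadic patterns, with $q=(5+\sqrt5)/10$ and $q'=1-q$. The PMNS matrix is Eq.~\eqref{eq:master}, with the frames and CP choices of section~\ref{sec:3}. ``Orbit'' is the number of roots equivalent to the given one under the normaliser of $G_l$. The invariant $d$ is shown only where it is used.}
\end{table}

\subsection{$M_{168}$ and $M_{360}$}

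Fix $G_l$ and a root without zeros, and let $B\subset N$ be the stabiliser of the root. We first show that $|B|\leq2$. By section~\ref{sec:dih}, $B$ is a 2-group, so it induces at most two permutations of the frame. Only $1$ and $K_F$ can induce the trivial permutation. If $|B|=4$, then $K_F$ is central in $B$ and commutes with a nontrivial unitary element of $B$. By fact (c) this element is $S_v$. But $S_v$ does not permute the frame, which is a contradiction.

Every orbit of $N$ without zeros therefore contains at least $|N|/2$ roots. Two orbits in $M_{360}$, starred in Table~\ref{tab:main}, have the full size $|N|$. For $F_2$, the root $(1,a,b)$ has 24 signed permutations. For $F_4$, the root $(1,\lambda,1)$ has eight signed permutations which fix the first axis, and $X_+K\in N$ maps it to the further root $(1,-b,-a)$.

The columns in the table follow from $p_\alpha=|f_\alpha^\dagger r|^2/4$. For $F_7$ it is quicker to use traces, as in Ref.~\cite{HS}. The equations $\sum_kp_k=1$ and $\sum_kp_k\zeta^{-k}=T_{11}=\lb/2$ have the unique real solution
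\begin{equation}
\label{eq:hept}
p_k=\frac12-\frac1{\sqrt7}\sin\frac{4\pi k}7,\qquad k=1,2,4\,.
\end{equation}
For a given frame the listed roots have different columns, so they lie in different orbits. Adding the lower bounds on the orbit sizes to the numbers $z$ of Table~\ref{tab:frames} gives
\begin{equation}
\begin{aligned}
M_{168}:&\quad 9+12=3+3\cdot6=5+2\cdot8=0+21=21,\\
M_{360}:&\quad 9+12+24=9+4\cdot9=5+3\cdot8+16=5+4\cdot10=45\,.
\end{aligned}
\end{equation}
All roots are accounted for. Hence the list is complete and the orbit sizes are exact.

It remains to decide when the two CP choices give the same pattern.
\begin{itemize}
\item \emph{At least two $p_\alpha$ are equal.} In these rows $B$ contains a unitary involution. It is the exchange of the last two coordinates for $F_2,F_3,F_4$, and $S_{e_1}$ for $ZF_5$. By fact (b) there is one pattern.
\item \emph{The $p_\alpha$ are distinct and the row is not starred.} Only $K_F$ could relate the two choices. Here $|B|=2$, so $B=\{1,K_F\}$. Thus $K_F$ belongs to one of the choices, and conjugation by it preserves both. There are two patterns, one of which conserves CP.
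\item \emph{The starred rows.} For $(1,a,b)$, conjugation by $K_F$ sends $d$ to $d^*$, whereas both choices have the same non-real value $d=-\epsilon$. For $(1,\lambda,1)$, the first row of $g_r$ is $(1,\lb,1)/2$, so
\begin{equation}
|Y_1|^2=\left|\tfrac18\lb\,(\lb^2\pm2\lb-1)\right|^2=\tfrac1{16}(6\mp\sqrt5)
\end{equation}
distinguishes the choices. Each row gives two patterns.
\end{itemize}
We obtain ten patterns from $M_{168}$ and twenty from $M_{360}$.

The CP transformations of $M_{360}$ exchange the two classes of elements of order three in $A_6$, so they are not class-inverting. They are nevertheless proper CP transformations of the lepton triplet. Two of the resulting patterns pass through the $3\sigma$ ranges of 2016~\cite{nufit16}. The first is $F_3^\dagger\Sigma_+R(\theta)$, for which
\begin{equation}
|U_{k3}|^2=\tfrac13\left(1-\tfrac1{\sqrt2}\cos\tfrac{2\pi k}3\cos2\theta+\sin\tfrac{2\pi k}3\sin2\theta\right).
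\end{equation}
At the minimum $\sin^2\theta_{13}=(4-\sqrt{14})/12\simeq0.0215$ it gives $\sin^2\theta_{12}\simeq0.341$ and $\sin^2\theta_{23}\simeq0.432$. It differs from its $\Sigma(168)$ counterpart in a Majorana phase. The second is $g_{(1,a,b)}\Sigma_-R(\theta)$, with the first two rows exchanged. At $\theta\simeq79.2^\circ$ it gives $\sin^2\theta_{13}\simeq0.022$, $\sin^2\theta_{12}\simeq0.331$ and $\sin^2\theta_{23}\simeq0.406$. Both are now excluded by the solar angle.

\subsection{$M_{216}$}

Here $K_F=K$ for $F_4'$ and $F_6$, and $K_F=S_vK$ for $F_9$. Since $W^*=S_vW$, conjugation by $K_F$ sends $k\to-k$ in Eq.~\eqref{eq:hessX}. This leaves $X=1,D,W,DWD$. For $F_4'$ and $F_9$ the $p_\alpha$ are distinct, so there is no further equivalence. For $F_6$ the choices $W$ and $DWD$ have $d=1$ and $d=\omega^2$, and are inequivalent.

For $F_6$ and $F_9$ the choices $X=1,D$ make all remnant symmetries monomial, so they belong to the series. The other two choices do not. In series III, $\cX$ fixes the unique line orthogonal to $v$ with components $(\pm1,\pm1,\pm1)/\sqrt3$ in the basis where all $v_\alpha>0$. In series IV, it fixes the unique line orthogonal to both $v$ and the frame vector with $p_\alpha=1/2$. For $F_9$ and $F_6$ respectively this line is $e_1$, which neither $WK$ nor $DWDK$ fixes. We obtain $4+2+2=8$ patterns.

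\subsection{Inequivalence of the sporadic patterns}

Equivalent patterns have the same column and the same $\mathrm{Re}\,d$. The values of $d$ in Table~\ref{tab:main} follow directly from Eqs.~\eqref{eq:d} and \eqref{eq:eps}. For $M_{360}$ one also needs
\begin{equation}
(\pm\lambda+2)(\pm\lambda-1)^2=2\pm2\sqrt5,\qquad\lambda^2+1=-i\sqrt3\,\lb\,.
\end{equation}
We have $(\mathrm{Re}\,\epsilon,\mathrm{Re}\,\epsilon^2)=(-\frac34,\frac18)$ for $M_{168}$ and $(\frac14,-\frac78)$ for $M_{360}$. Inspection now shows that any two rows of the table with the same column have different $\mathrm{Re}\,d$.

Next we compare with the four series, in which $d$ is always a root of unity. The number $\epsilon$ is not one, because $2\,\mathrm{Re}\,\epsilon$ is not an algebraic integer. This separates every row in which $d$ involves $\epsilon$. The rows $F_6$ and $F_9$ were treated above. None of the remaining columns is that of series I, II or IV.

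In series III we have $\sum_\alpha p_\alpha^2=1/2$, and each $6p_\alpha$ is an algebraic integer. Only two of the remaining columns meet the first condition, and both violate the second. The column $\frac14(1,\kappa^2,\kappa'^2)$ has $6p_1=3/2$, and Eq.~\eqref{eq:hept} has $\prod_k6p_k=27/7$.

This completes the classification. \emph{The semi-direct patterns of all finite groups, with no zero in the fixed column, are the series I--IV with rational angles together with exactly 48 further patterns, listed in Table~\ref{tab:main}.}

The determination of the pairs $(G_l,S_v)$ did not need CP to be a symmetry of the theory. Hence we have also classified the columns which a remnant $Z_2$ alone can fix. Those without zeros are the columns of series III and 15 isolated columns, all of which appear in the table.

\subsection{Comparison with the data}

From here on the columns of $U$ are labelled by the mass eigenstates, and $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$. Taking both mass orderings together, the $3\sigma$ ranges of Ref.~\cite{fit} are $s_{12}^2\in[0.2876,0.3217]$, $s_{13}^2\in[0.02049,0.02393]$ and $s_{23}^2\in[0.4408,0.5819]$. We work in the larger region
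\begin{equation}
\label{eq:box}
0.284\leq s_{12}^2\leq0.328,\qquad0.020\leq s_{13}^2\leq0.024,\qquad0.415\leq s_{23}^2\leq0.585\,,
\end{equation}
with no restriction on the phases. The fixed column can take three positions.

\paragraph{Third column.} Only series III can have an entry between $0.020$ and $0.024$. As $\sum_k\cos\varphi_k=0$, the largest modulus in its fixed column is the sum of the other two. This gives $|s_{23}-c_{23}|=\tan\theta_{13}$, and hence
\begin{equation}
|\cos2\theta_{23}|=\tan\theta_{13}\sqrt{2-\tan^2\theta_{13}}>0.2\,.
\end{equation}
Eq.~\eqref{eq:box} requires $|\cos2\theta_{23}|\leq0.17$, so this position is excluded.

\paragraph{Second column.} Eq.~\eqref{eq:box} implies $0.2771<|U_{e2}|^2<0.3215$ and
\begin{equation}
|U_{\mu2}|,\,|U_{\tau2}|\geq\sqrt{0.672\cdot0.415}-\sqrt{0.328\cdot0.585\cdot0.024}>0.46\,.
\end{equation}
The only entry of Table~\ref{tab:main} in the required range is $0.3066$, and its column also contains $0.0389$. Series I, II and IV have no entry in the range, and every column of series III has some $p_\alpha\leq1/6$. This position is excluded too.

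\paragraph{First column.} Now $0.6558<|U_{e1}|^2<0.7017$. Besides series III, this leaves the two sporadic patterns with column $\frac16(4,1,1)$ and the two patterns with frame $F_7$.

For the former, the electron row of $F_3^\dagger g_r$ is $(\lb,\lambda/2,\lambda/2)/\sqrt3$, so $|Y_e|=\sqrt2/6$. Eq.~\eqref{eq:min} gives $s_{13}^2\geq(2-\sqrt2)/12>0.048$, which excludes both.

For $F_7$ the electron row is $k=2$, and $0.319<s_{12}^2<0.323$. We use the identity
\begin{equation}
\label{eq:id}
|U_{\mu1}|^2-|U_{\tau1}|^2=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta_{CP}\,.
\end{equation}
The left side has modulus $p_4-p_1<0.074$. In the CP conserving pattern $|\cos\delta_{CP}|=1$. The first term on the right then has modulus below $0.053$ and the second above $0.129$, so the identity cannot hold.

For the other $F_7$ pattern we use the basis in which $K_F=K$. By fact (a), $X$ is the matrix of $J$ in this basis, which is symmetric with eigenvalues $1,\pm i$. Thus $X=vv^T+i(u_+u_+^T-u_-u_-^T)$ with real unit vectors $u_\pm$, and $\Sigma=(v,e^{i\pi/4}u_+,e^{-i\pi/4}u_-)$. It follows that
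\begin{equation}
|U_{k3}|^2=\tfrac12(1-p_k-y_k\cos2\theta),\qquad y_k=(u_+)_k^2-(u_-)_k^2\,.
\end{equation}
From $\mathrm{Tr}\,J=1$ and $\mathrm{Tr}(JT)=\lb$ we get $\sum_ky_k=0$ and $i\sum_ky_k\zeta^{-k}=\lb/2$. The solution is
\begin{equation}
y_k=\frac1{\sqrt7}\left(\cos\frac{8\pi k}7-\cos\frac{2\pi k}7\right),\qquad(y_1,y_2,y_4)\simeq(-0.5762,\ 0.3198,\ 0.2564)\,.
\end{equation}
The condition $s_{13}^2\leq0.024$ forces $\cos2\theta>0.9$. The row $k=1$ then has $|U_{k3}|^2>0.69$, contrary to Eq.~\eqref{eq:box}.

\paragraph{Sum rules.} We have shown that \emph{in the region \eqref{eq:box} every finite group gives a pattern of series III, with the first column fixed.} Therefore
\begin{equation}
\label{eq:sum}
|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|\,.
\end{equation}
Normalisation of the column gives $(|U_{\mu1}|-|U_{\tau1}|)^2=2-3|U_{e1}|^2$. Hence
\begin{equation}
\label{eq:bound}
\sin^2\theta_{12}\geq1-\frac2{3\cos^2\theta_{13}}>0.3169\,,
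\end{equation}
and Eq.~\eqref{eq:id} becomes
\begin{equation}
\cos\delta_{CP}=\frac{\pm c_{12}c_{13}\sqrt{2-3c_{12}^2c_{13}^2}-(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}}{s_{13}\sin2\theta_{12}\sin2\theta_{23}}\,.
\end{equation}
For the Majorana phases, rephase the rows so that $U_{\alpha1}=v_\alpha>0$. The vector $v'$ of case III is then real and orthogonal to $v$ and to $(1,-1,-1)$. Since $\cX$ fixes it, its overlap with each column of $U$ is real, up to the entries of $Q$. That is,
\begin{equation}
\label{eq:maj}
\mathrm{Im}\left\{\left[(v_\tau-v_\mu)U_{ej}+(v_e+v_\tau)U_{\mu j}-(v_e+v_\mu)U_{\tau j}\right]^2\right\}=0,\qquad j=2,3\,.
\end{equation}
The square bracket cannot vanish, because column $j$ would then be trimaximal. So all three CP phases are determined by the three mixing angles, up to discrete choices.

These relations are optimal. By Eq.~\eqref{eq:sum}, $(v_e,-v_\mu,-v_\tau)$ is a unit vector with vanishing sum, so it is the fixed column of Eq.~\eqref{eq:III} for some real $\varphi$. Eq.~\eqref{eq:maj} and unitarity then put $U$ in the form \eqref{eq:III} for some real $\chi$ and $\theta$. Since rational angles are dense, every solution of the sum rules is a limit of predictions of finite groups. In particular the first inequality in Eq.~\eqref{eq:bound} is saturated by the column $\frac16(4,1,1)$, as in case XVI of Ref.~\cite{DK}.

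Within $\Delta(6n^2)$, a lower bound of this size on $\theta_{12}$ is already known~\cite{HMM,DKN}. The classification shows that no other finite group evades it in the region \eqref{eq:box}. The $2\sigma$ ranges of Ref.~\cite{fit} lie in this region, and end at $s_{12}^2=0.3160$ for normal ordering and $0.3150$ for inverted ordering. Hence \emph{no finite group reproduces all three angles within these $2\sigma$ ranges in the semi-direct approach.}

Two extensions are immediate. First, Eqs.~\eqref{eq:sum} and \eqref{eq:bound} hold even without CP. The only additional column allowed in that case is Eq.~\eqref{eq:hept}. It obeys $\sum_kp_k^2=1/2$, which is equivalent to Eq.~\eqref{eq:sum} by Heron's formula.

Second, consider the variant of Ref.~\cite{YD}, with $Z_2\times CP$ for the charged leptons and a Klein group for the neutrinos. It fixes a row, and our results for $G_l=K_4$ show that this row is $\frac14(1,1,2)$ or $\frac14(1,\kappa^2,\kappa'^2)$ up to order, in agreement with Refs.~\cite{FG,LL}. The third column of $U$ in the region \eqref{eq:box} allows only $\frac14(1,1,2)$, as the $\mu$ or $\tau$ row. But then
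\begin{equation}
\frac12=|U_{\alpha1}|\leq s_{12}\sqrt{1-\frac1{2c_{13}^2}}+\frac{c_{12}s_{13}}{\sqrt2\,c_{13}}<0.495\,,
\end{equation}
so the variant is excluded for every finite group.

\section{Conclusions}
\label{sec:5}

We have classified the semi-direct approach with generalised CP for all finite family symmetries. Apart from patterns with a vanishing element in the fixed column, there are four infinite series and 48 sporadic patterns. The latter arise from $A_5$, $\Sigma(168)$, $\Sigma(216\times3)$ and $\Sigma(360\times3)$. Searching larger groups cannot produce anything else.

The present $3\sigma$ ranges exclude all the sporadic patterns and three of the series. The remaining series relates the three CP phases to the mixing angles and requires $\sin^2\theta_{12}\gtrsim0.318$. If JUNO establishes $0.284\leq\sin^2\theta_{12}\leq0.316$, with the other angles in their present ranges, the semi-direct approach will be ruled out for every finite group. These statements concern exact remnant symmetries and Majorana neutrinos. They do not cover symmetry breaking corrections, renormalisation group running, or schemes with a smaller remnant symmetry.

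\appendix

\section{Group theory of $M_{60}$, $M_{168}$ and $M_{360}$}
\label{app}

Let $M$ be generated by $X_+K$ and the signed permutations, which form $S_4$ modulo phases. We first check that $M$ permutes the stated roots. This is clear for $S_4$. The operator $X_+K$ is an involution and normalises the eight signed permutations which fix the first axis. It therefore suffices to check one root from each orbit of this subgroup. For both values of $\lambda$,
\begin{equation}
(2,0,0)\mapsto(2,0,0),\qquad(0,2,0)\leftrightarrow(0,\lb,\lb),\qquad(\lambda,1,1)\leftrightarrow(\lb,\lb,0)\,,
\end{equation}
\begin{equation}
(1,\lambda,1)\leftrightarrow\left(1,\ \tfrac12(\lb^2+\lb),\ \tfrac12(\lb^2-\lb)\right).
\end{equation}
For $M_{168}$ we have $\lb^2+\lb+2=0$, and the last vector is $(1,-1,\lambda)$. For $M_{360}$ we have
\begin{equation}
\lb=a-b,\qquad\lb^2=-a-b,\qquad\lb a^*=1-\lambda,\qquad\lb b^*=-1-\lambda\,.
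\end{equation}
The last vector is then $(1,-b,-a)$, and the remaining two orbits obey
\begin{equation}
(a,b,1)\mapsto\omega\,(a,1,-b),\qquad(b,a,1)\mapsto\omega^2(b,-1,a)\,.
\end{equation}

Thus $M$ permutes the 21 or 45 roots, and the same formulae show that it does so transitively. A unitary operator fixing every root is a phase, so $M$ is finite. Its unitary part contains $S_4$ and all the $S_r$. It is not monomial, because $S_4$ has only one invariant frame by section~\ref{sec:2}, and $S_{(\lambda,1,1)}$ does not preserve that frame. Its order is divisible by 21 or 45, so Blichfeldt's list identifies it as $PSL(2,7)$ or $A_6$ respectively. These groups have 21 and 45 involutions, which are therefore exactly the $S_r$.

The abelian subgroups of order greater than two are standard.
\begin{itemize}
\item $A_5$ has one class each of $K_4$, $Z_3$ and $Z_5$.
\item $PSL(2,7)$ has two classes of seven $K_4$, and single classes of 28 $Z_3$, 21 $Z_4$ and eight $Z_7$. Their normalisers are $S_4$, $S_3$, the dihedral group of order eight, and $Z_7\rtimes Z_3$.
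\item $A_6$ has two classes of 15 $K_4$, two classes of 20 $Z_3$, and single classes of 45 $Z_4$ and 36 $Z_5$. Their normalisers are $S_4$, the generalised dihedral group $(Z_3\times Z_3)\rtimes Z_2$, and the dihedral groups of orders eight and ten. There are also subgroups $Z_3\times Z_3$.
\end{itemize}
In the last two groups, the two classes of $K_4$ are represented by the two Klein subgroups of the centraliser of $S_{e_1}$. These are exchanged by $X_+K$, since it maps $e_2$ to the root $(0,\lb,\lb)$. In $A_6$ their normalisers contain 3-cycles and double 3-cycles respectively, so the two classes of $Z_3$ are exchanged as well.

Every subgroup of order three in $A_6$ is thus conjugate to $\langle E\rangle$ in $M_{360}$, and its generator has distinct eigenvalues. A diagonal $Z_3\times Z_3$ would contain $D$, which has a repeated eigenvalue, so $Z_3\times Z_3$ cannot serve as $G_l$. Dividing $|M|$ by the number of subgroups, and counting the involutions in the normalisers above, gives Table~\ref{tab:frames}.

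\begin{thebibliography}{99}

\bibitem{fit} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662, Table II.

\bibitem{FHZ} F.~Feruglio, C.~Hagedorn and R.~Ziegler, JHEP {\bf 1307}, 027 (2013) [arXiv:1211.5560].

\bibitem{HLS} M.~Holthausen, M.~Lindner and M.~A.~Schmidt, JHEP {\bf 1304}, 122 (2013) [arXiv:1211.6953].

\bibitem{DK} G.-J.~Ding and S.~F.~King, \emph{Generalised CP and $\Delta(96)$ Family Symmetry}, arXiv:1403.5846.

\bibitem{HMM} C.~Hagedorn, A.~Meroni and E.~Molinaro, Nucl.\ Phys.\ B {\bf 891}, 499 (2015) [arXiv:1408.7118].

\bibitem{DKN} G.-J.~Ding, S.~F.~King and T.~Neder, JHEP {\bf 1412}, 007 (2014) [arXiv:1409.8005].

\bibitem{LYD} C.-C.~Li, C.-Y.~Yao and G.-J.~Ding, arXiv:1601.06393.

\bibitem{A5} C.-C.~Li and G.-J.~Ding, arXiv:1503.03711; A.~Di~Iura, C.~Hagedorn and D.~Meloni, arXiv:1503.04140; P.~Ballett, S.~Pascoli and J.~Turner, arXiv:1503.07543.

\bibitem{Rong} S.-J.~Rong, arXiv:1604.08482.

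\bibitem{YD} C.-Y.~Yao and G.-J.~Ding, Phys.\ Rev.\ D {\bf 94}, 073006 (2016) [arXiv:1606.05610].

\bibitem{LL} L.~Lavoura and P.~O.~Ludl, arXiv:1401.5036.

\bibitem{columns} D.~Jurciukonis and L.~Lavoura, arXiv:1607.06777; A.~S.~Joshipura and K.~M.~Patel, JHEP {\bf 1701}, 134 (2017) [arXiv:1610.07903].

\bibitem{DLLP} G.-J.~Ding, C.-C.~Li, J.-N.~Lu and S.~T.~Petcov, arXiv:2512.03809.

\bibitem{DGKP} D.~Dutta, S.~Goswami, M.~Kashav and K.~M.~Patel, arXiv:2601.18397.

\bibitem{FG} R.~M.~Fonseca and W.~Grimus, JHEP {\bf 1409}, 033 (2014) [arXiv:1405.3678].

\bibitem{HMV} C.~Hagedorn, A.~Meroni and L.~Vitale, arXiv:1307.5308.

\bibitem{Chen} M.-C.~Chen, M.~Fallbacher, K.~T.~Mahanthappa, M.~Ratz and A.~Trautner, Nucl.\ Phys.\ B {\bf 883}, 267 (2014) [arXiv:1402.0507].

\bibitem{Blich} H.~F.~Blichfeldt, \emph{Finite Collineation Groups}, University of Chicago Press (1917); see also I.~V.~Dolgachev and V.~A.~Iskovskikh, arXiv:math/0610595, section 4.

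\bibitem{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press (2009).

\bibitem{Crass} S.~Crass, Experiment.\ Math.\ {\bf 8}, 209 (1999).

\bibitem{Appleby} D.~M.~Appleby, J.\ Math.\ Phys.\ {\bf 46}, 052107 (2005) [arXiv:quant-ph/0412001].

\bibitem{HS} D.~Hernandez and A.~Yu.~Smirnov, Phys.\ Rev.\ D {\bf 86}, 053014 (2012) [arXiv:1204.0445].

\bibitem{nufit16} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler and T.~Schwetz, JHEP {\bf 1701}, 087 (2017) [arXiv:1611.01514].

\end{thebibliography}

\end{document}
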